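\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\begin{center}
A COUNTING PROOF OF MATIYASEVICH'S CRITERION\\
FOR VERTEX COLORABILITY OF A GRAPH
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{3mm}
1. Yu.\,V.\,Matiyasevich [1] showed that one can decide whether a graph is
$k$-colorable by counting its orientations. We give a proof of his
criterion that uses nothing beyond the counting itself.

Let $k$ be a positive integer and let $L=(X,U)$ be a finite graph. Loops
and multiple edges are allowed, and a loop, like any other edge, has two
directions. For an orientation $D$ of $L$, write $s^+_D(x)$ for the number
of edges leaving the vertex $x$. Orientations $D$ and $D'$ lie in the same
\emph{class modulo $k$} if $s^+_D(x)\equiv s^+_{D'}(x)\pmod k$ for all
$x\in X$. Each class consists of two \emph{adjacent subclasses}, one of
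which may be empty: two of its orientations lie in the same subclass when
they differ on an even number of edges. The criterion is as follows.

\medskip
In order that $L$ be properly colorable with at most $k$ colors, it is
\begin{itemize}
\item SUFFICIENT that some two adjacent subclasses have different sizes;
\item NECESSARY that, for each integer $l>1$ coprime to $k$, some two
adjacent subclasses have sizes that are incongruent modulo $l$.
\end{itemize}

For odd $k$ we may take $l=2$. Then $L$ is $k$-colorable exactly when some
class modulo $k$ has odd size.

The proof in [1] passes to the graph polynomial $\prod(x_i-x_j)$. It
constructs a finite field of suitable characteristic with $k$ distinct
$k$th roots of unity, and uses the fact that a non-zero polynomial of low
degree in each variable cannot vanish everywhere. With complex roots of
unity this method is shorter; see N.\,Alon and M.\,Tarsi [2,\,3] and the
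account by A.\,Goodall [4]. In that form it gives only the inequality of
the sizes. To reach incongruence modulo $l$ one has to return to finite
fields or use the arithmetic of cyclotomic integers.

Two earlier arguments are closer to ours. In [3], Ore's version of Haj\'os'
theorem is used to show that the polynomial of a graph with no $k$-coloring
lies in certain ideals, which corresponds to the sufficient condition
above. U.\,Schauz [5] gave a purely combinatorial proof of the list
coloring theorem of [2], a sufficient condition in which the out-degrees
are prescribed exactly.

The proof below needs no polynomials, fields or roots of unity, and no
theorem on the structure of non-colorable graphs. A single induction gives
sufficiency and necessity together, for every $l$. It follows the classical
reduction to complete graphs by adding edges and identifying vertices, due
to A.\,A.\,Zykov [6]. The count for complete graphs is the familiar
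antisymmetry of the Vandermonde determinant, expressed through tournaments
(compare I.\,Gessel [7]). The step that, as far as we know, is new is the
equivalence in Section~3: the failure of Matiyasevich's condition obeys the
same recursion as the failure of colorability. None of the results just
cited is assumed.

\vspace{3mm}
2. We first put both conditions into one statement. Choose a reference
orientation of $L$. Give an orientation the \emph{sign} $+1$ or $-1$
according as it differs from the reference on an even or an odd number of
edges. For a function $a\colon X\to\mathbb Z/k\mathbb Z$ put
\[
d_L(a)=\sum_{D:\ s^+_D\equiv a\ (\mathrm{mod}\ k)}\operatorname{sign}D .
\]
If the sum is not empty, it runs over one class and equals the difference
between the sizes of its two subclasses. Another choice of reference
multiplies $d_L$ by $\pm1$.

Fix a number $l$ that is either $0$ or an integer greater than $1$ and
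coprime to $k$. Congruence modulo $0$ means equality. Call $L$
\emph{balanced} if $d_L(a)\equiv0\pmod l$ for all $a$, and
\emph{uncolorable} if it has no proper coloring with at most $k$ colors. We
shall prove that
\begin{equation}
\text{\emph{a graph is balanced if and only if it is uncolorable.}}
\tag{$*$}
\end{equation}
In three cases this can be seen directly.

\smallskip
\emph{A graph with a loop is uncolorable and balanced.} Reversing a fixed
loop keeps all out-degrees and changes the sign, so $d_L=0$.

\smallskip
\emph{The complete graph $K_n$ with $n>k$ is uncolorable and balanced.}
Given $a$, choose distinct vertices $x,y$ with $a(x)=a(y)$. Interchanging
$x$ and $y$ permutes the orientations counted in $d_{K_n}(a)$. It reverses
the edge $xy$, and for each other vertex $z$ it reverses both or neither of
$xz$ and $yz$. So it changes every sign, and $d_{K_n}(a)=0$.

\smallskip
\emph{The complete graph $K_n$ with $n\le k$ is colorable and not
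balanced.} Exactly one orientation gives the vertices, in a fixed order,
the out-degrees $n-1,n-2,\dots,0$: the first vertex must point to all the
others, the second to all the later ones, and so on. All out-degrees in
$K_n$ are less than $k$, so they are determined by their residues. Hence
this orientation is alone in its class, and $d_{K_n}$ takes the value
$\pm1$.

\vspace{3mm}
3. Let $x$ and $y$ be distinct vertices of $L$, adjacent or not. Form
$L+xy$ by adding a new edge between them. Form $L/xy$ by identifying them
and keeping all edges, so that any edges between $x$ and $y$ become loops.
A coloring gives $x$ and $y$ either different colors or the same color.
Therefore $L$ is uncolorable if and only if both $L+xy$ and $L/xy$ are
uncolorable. Balance behaves in the same way:

\medskip
\emph{$L$ is balanced if and only if both $L+xy$ and $L/xy$ are balanced.}
\medskip

To prove this, carry the reference orientation of $L$ over to both graphs,
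directing the new edge from $x$ to $y$. Let $e_x,e_y$ be the indicator
functions of $x,y$, and put $h=e_x-e_y$. Sorting the orientations of $L+xy$
by the direction of the new edge, we get
\begin{equation}
d_{L+xy}(a+e_x)=d_L(a)-d_L(a+h).
\label{add}
\end{equation}
The orientations of $L/xy$ are those of $L$, with the out-degrees of $x$
and $y$ added together. Let $\bar a$ equal $a(x)+a(y)$ at the merged vertex
and agree with $a$ elsewhere. The residue $a(x)+a(y)$ can be split between
$x$ and $y$ in $k$ ways, so
\begin{equation}
d_{L/xy}(\bar a)=d_L(a)+d_L(a+h)+\dots+d_L\bigl(a+(k-1)h\bigr).
\label{merge}
\end{equation}

As $a$ varies, the left sides of \eqref{add} and \eqref{merge} run through
all values of $d_{L+xy}$ and $d_{L/xy}$. Thus if $L$ is balanced, so are
both new graphs. Conversely, suppose that both are balanced. By
\eqref{add}, the $k$ terms on the right of \eqref{merge} are congruent to
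one another modulo $l$. So \eqref{merge} gives $k\,d_L(a)\equiv0\pmod l$.
By the choice of $l$ we may cancel $k$, and $L$ is balanced.

\vspace{3mm}
4. Suppose that $(*)$ is false, and let $n$ be the least number of vertices
in a counterexample. By Section~2 a counterexample has no loops. Multiple
edges do not matter either. Indeed, if $x$ and $y$ are already adjacent in
a graph $L$, then $L/xy$ has a loop and is balanced, so by Section~3 the
graph $L+xy$ is balanced exactly when $L$ is. Thus deleting one of several
parallel edges affects neither balance nor colorability.

Hence there is a simple counterexample on $n$ vertices. Let $L$ be one with
the most edges. By Section~2 it is not complete, so it has two non-adjacent
vertices $x,y$. Statement $(*)$ holds for $L+xy$, which is simple and has
more edges, and for $L/xy$, which has fewer vertices. Now Section~3 gives
\begin{align*}
L\text{ is balanced}
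&\iff L+xy\text{ and }L/xy\text{ are balanced}\\
&\iff L+xy\text{ and }L/xy\text{ are uncolorable}\\
&\iff L\text{ is uncolorable}.
\end{align*}
This contradicts the choice of $L$ and proves $(*)$.

If a graph has two adjacent subclasses of different sizes, then it is not
balanced for $l=0$, and by $(*)$ it is $k$-colorable. This is the
sufficient condition. If a graph is $k$-colorable and $l>1$ is coprime to
$k$, then by $(*)$ it is not balanced for this $l$, so some two adjacent
subclasses have sizes incongruent modulo $l$. This is the necessary
condition.

\begin{center}
References
\end{center}

1. Matiyasevich Yu.V. A criterion for vertex colorability of a graph stated
in terms of edge orientations (in Russian). \emph{Diskretnyi Analiz}, 1974,
issue 26, pp.\,65--71; English translation: arXiv:0712.1884.

2. Alon N., Tarsi M. Colorings and orientations of graphs.
\emph{Combinatorica}, 1992, 12:2, pp.\,125--134.

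3. Alon N., Tarsi M. A note on graph colorings and graph polynomials.
\emph{J.~Combin. Theory Ser.~B}, 1997, 70:1, pp.\,197--201.

4. Goodall A. Graph polynomials and Tutte--Grothendieck invariants: an
application of elementary finite Fourier analysis. 2008, arXiv:0806.4848.

5. Schauz U. Flexible color lists in Alon and Tarsi's theorem, and time
scheduling with unreliable participants. \emph{Electron. J. Combin.}, 2010,
17, R13.

6. Zykov A.A. On some properties of linear complexes (in Russian).
\emph{Mat. Sbornik}, 1949, 24(66):2, pp.\,163--188.

7. Gessel I. Tournaments and Vandermonde's determinant.
\emph{J.~Graph Theory}, 1979, 3:3, pp.\,305--307.

\end{document}
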